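\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{paunquestion}{Question 38}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\cX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Metric nonextension by the maximum principle]
{Nonextension of semipositive metrics by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

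\begin{abstract}
We give an elementary proof of Qin's theorem that, in a smooth projective
family of rational surfaces with an effective line bundle, a semipositive
metric with analytic and minimal singularities on the central fibre need
not extend semipositively, even up to singularity type. We use the
degeneration of $\PP^1\times\PP^1$ to the second Hirzebruch surface.
Minimality and nonextension both follow from the maximum principle on
explicit discs. The proof shows that extension already fails on every
neighbourhood of the curve along which the metric is singular.
\end{abstract}

\subjclass[2020]{Primary 32U05; Secondary 32L05, 14J26.}
\keywords{Singular Hermitian metric, metric extension, Hirzebruch surface,
maximum principle.}

\maketitle

\section{Introduction}\label{sec:introduction}

To extend sections from a fibre of a holomorphic family by $L^2$ methods,
one needs a semipositively curved metric on the total space whose
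singularities on that fibre are under control. A suitable metric is often
available on the fibre alone, and one would like to extend it. Whether
this is always possible is a question of P\u{a}un, which appears in the
problem list of Dinew, Guedj, and Zeriahi \cite[Question~38]{DGZ}.

\begin{paunquestion}[P\u aun]
Suppose that $\pi\colon\cX\to\D$ is a smooth family of compact K\"ahler
manifolds over a disc and that $L$ is a pseudoeffective line bundle on
$\cX$. Is every semipositively curved singular Hermitian metric on
$L|_{\pi^{-1}(0)}$ the restriction of such a metric on $L$?
\end{paunquestion}

We use the following conventions. The base $\D$ is the unit disc,
$X_t=\pi^{-1}(t)$, and $L_0=L|_{X_0}$. The weight of a singular Hermitian
metric $h$ in a local holomorphic frame $e$ is $-\log|e|_h^2$, and $h$ is
\emph{semipositive} if its weights are plurisubharmonic (psh). Weights of
two metrics are compared in the same frame. Inequalities between psh
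weights are pointwise, which is equivalent to their holding almost
everywhere. A semipositive metric with weights $\varphi_0$ has
\emph{minimal singularities} if the weights $\psi$ of each semipositive
metric on the same bundle satisfy $\psi\leq\varphi_0+C_\psi$ for some
constant $C_\psi$. Lelong numbers are normalized so that $c\log|w|^2$ has
Lelong number $c$ along $\{w=0\}$.

Qin \cite{Qin} answered the question in the negative. We give a short
proof of the main theorem of that paper, in a slightly stronger form.

\begin{maintheorem}\label{thm:main}
There are a smooth projective family $\pi\colon\cX\to\D$ of rational
surfaces, an effective line bundle $L$ on $\cX$, and a semipositive metric
$h_0$ on $L_0$, with weights $\varphi_0$, that have the following
properties.
\begin{enumerate}
\item[(i)] The singularities of $h_0$ are analytic and minimal. Its
singular locus is a smooth rational curve $\ell\subset X_0$, and its
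divisorial Lelong number along $\ell$ equals $1/2$.
\item[(ii)] If $U\subset\cX$ is an open set containing $\ell$ and $h$ is a
semipositive metric on $L|_U$ with weights $\varphi$, then there is no
constant $C$ such that
\begin{equation}\label{eq:comparison}
 \varphi\geq\varphi_0-C\qquad\text{on }U\cap X_0.
\end{equation}
\end{enumerate}
\end{maintheorem}

Qin's statement is the case $U\supset X_0$. Since \eqref{eq:comparison}
holds whenever the restricted weights differ from $\varphi_0$ by a bounded
function, neither $h_0$ nor its singularity type extends.

Extension is known under additional hypotheses. Coman, Guedj, and Zeriahi
\cite{CGZ} prove it for ample line bundles and subvarieties of projective
manifolds. Collins and Tosatti \cite{CT} prove it for K\"ahler currents
with analytic singularities in the restriction of a K\"ahler class. For
K\"ahler families whose fibres have nef canonical bundles, Deng, Ning,
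Wang, and Zhou \cite{DNWZ} extend metrics on the pluricanonical bundles in
the sense of \eqref{eq:comparison}. Our bundle has degree $-1$ on $\ell$,
so none of these results applies to it.

Failures of global extension from a subvariety were found by Hisamoto
\cite{Hisamoto} and Matsumura \cite{Matsumura}; see \cite[\S1]{Qin} for a
discussion. One of Hisamoto's examples already rests on the maximum
principle, applied on a compact curve. The work closest to ours is
\cite{Qin}, whose family consists of four-point blow-ups of the plane.
There, nonextension is deduced from Cao's $L^2$ extension theorem
\cite{Cao}, after computing multiplier ideals and adjoint linear systems.
Minimality is deduced from Boucksom's divisorial Zariski decomposition
\cite{Boucksom} and Siu's decomposition of positive currents. We keep
Qin's recipe for the central metric: find a $(-2)$-curve $\ell$ on which
$L_0$ has degree $-1$, write $2L_0=A+\ell$ with $A$ globally generated,
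and take the square root of the product of a Fubini--Study metric and the
divisor metric. We carry it out in the classical degeneration of
$\PP^1\times\PP^1$ to the Hirzebruch surface $\mathbf F_2$
\cite[\S2.3]{Kodaira}. The only analytic tool we then need is the maximum
principle for subharmonic functions of one variable.

The idea is as follows. Near $\ell$, the bundle $L$ is pulled back from
$\OO_{\PP^1}(-1)$. A psh weight is therefore at most $-2\log R+O(1)$ on
any disc that stays near $\ell$ and lifts a disc of radius $R$ in
$\CC\subset\PP^1$. Through a point of $X_0$ at distance $\delta$ from
$\ell$, there is such a disc inside $X_0$ with $R$ of order
$\delta^{-1/2}$. This forces Lelong number at least $1/2$ and proves
minimality. If the disc may leave $X_0$, then $R$ can be of order
$\delta^{-1}$. This forces Lelong number at least $1$ and proves
nonextension. The two rates reflect a fact familiar from Atiyah's flop
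\cite{Atiyah}: the normal bundle of $\ell$ is $\OO(-2)$ in the fibre and
$\OO(-1)^{\oplus2}$ in the total space.

Section~\ref{sec:discs} contains the disc estimate, and
Section~\ref{sec:construction} gives the example and proves
Theorem~\ref{thm:main}. Section~\ref{sec:further}, which the proof does
not use, determines exactly which metrics on $L_0$ extend.

\section{A disc estimate for semipositive metrics}\label{sec:discs}

Let $[x_0:x_1]$ be homogeneous coordinates on $\PP^1$, and put
$x=x_1/x_0$. Let $p\colon Y\to\PP^1$ be a holomorphic map from a complex
manifold. A \emph{disc of radius $R$} in a subset $K\subset Y$ is a map
$\gamma\colon\{|\zeta|\leq R\}\to K$, holomorphic near this closed disc,
such that $p(\gamma(\zeta))=[1:\zeta]$.

\begin{lemma}[Disc estimate]\label{lem:disc}
Let $h$ be a semipositive metric on $p^*\OO_{\PP^1}(-1)$, and let
$\varphi$ be its weight in the frame $1/x_0$ over $\{x_0\ne0\}$. For each
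compact set $K\subset Y$ there is a constant $M$ such that, for every
$R>0$ and every disc $\gamma$ of radius $R$ in $K$,
\[
 \varphi(\gamma(\zeta))\leq M-2\log R\qquad(|\zeta|\leq R).
\]
\end{lemma}

\begin{proof}
The standard smooth metric on $\OO_{\PP^1}(-1)$ has weight
$-\log(1+|x|^2)$ in the frame $1/x_0$. Subtracting the weights of its
pullback from those of $h$ gives an upper semicontinuous function on all
of $Y$. Let $M$ be an upper bound for this function on $K$. Then
\[
 \varphi\leq M-\log(1+|x|^2)\qquad\text{on }K\cap\{x_0\ne0\}.
\]
Hence $\varphi\circ\gamma\leq M-2\log R$ on the circle $|\zeta|=R$. The
function $\varphi\circ\gamma$ is subharmonic or identically $-\infty$, so
the same bound holds inside the circle.
\end{proof}

\section{The Hirzebruch family and proof of Theorem A}
\label{sec:construction}

\subsection{The family and its line bundle}

With coordinates $([x_0:x_1],[y_0:y_1:y_2],t)$, define
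\begin{equation}\label{eq:family}
 \cX=\{x_0^2y_1-x_1^2y_0=t\,x_0x_1y_2\}\subset\PP^1\times\PP^2\times\D.
\end{equation}
Let $p$ and $\pi$ be the projections of $\cX$ to $\PP^1$ and $\D$. The
equation is linear in $y$. It can be solved for $y_1$ where $x_0\ne0$ and
for $y_0$ where $x_1\ne0$, so $\cX$ is a $\PP^1$-bundle over
$\PP^1\times\D$. Thus $\pi$ is smooth, and its fibres are $\PP^1$-bundles
over $\PP^1$, hence rational surfaces. The Segre map gives a closed
embedding $\cX\hookrightarrow\PP^5\times\D$ over $\D$, so $\pi$ is
projective.

Write $\OO(a,b)$ for the pullback of
$\OO_{\PP^1}(a)\boxtimes\OO_{\PP^2}(b)$ to $\cX$, and put
\[
 L=\OO(-1,1),\qquad \ell=\{y_0=y_1=t=0\}\simeq\PP^1.
\]
By \eqref{eq:family}, the two expressions
\begin{equation}\label{eq:section}
 s_0=\frac{y_0}{x_0}=\frac{x_0y_1-t\,x_1y_2}{x_1^2}
\end{equation}
glue to a nonzero holomorphic section of $L$. Hence $L$ is effective.

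On the neighbourhood $W=\{y_2\ne0\}$ of $\ell$ in $\cX$, we normalize
$y_2=1$. This trivializes $\OO(0,1)$ and identifies $L|_W$ with
$p^*\OO_{\PP^1}(-1)$. The open set $V=W\cap\{x_0\ne0\}$ has coordinates
$(x,w,t)\in\CC^2\times\D$, in which
\begin{equation}\label{eq:chart}
 y_0=w,\qquad y_1=x^2w+tx.
\end{equation}
Weights on $V$ are always taken in the frame $y_2/x_0$ of $L$, which
corresponds to the frame of Lemma~\ref{lem:disc}.

\subsection{The central metric}

On $X_0$, equation \eqref{eq:family} shows that
\[
 \sigma=\frac{y_0}{x_0^2}=\frac{y_1}{x_1^2}
\]
is a holomorphic section of $\OO(-2,1)$ whose divisor is the reduced curve
$\ell$. The products $\sigma y_j$ are sections of
$\OO(-2,2)|_{X_0}=L_0^{\otimes2}$. Evaluated in local frames, the formula
\begin{equation}\label{eq:metric}
 \varphi_0=\tfrac12\log\bigl(|\sigma y_0|^2+|\sigma y_1|^2
                              +|\sigma y_2|^2\bigr)
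\end{equation}
therefore defines a semipositive metric $h_0$ on $L_0$ with analytic
singularities. Since the $y_j$ have no common zero, $\varphi_0$ is locally
$\frac12\log|\sigma|^2$ plus a smooth function. So $h_0$ is singular
exactly along $\ell$, with divisorial Lelong number $1/2$. On $V\cap X_0$
we have
\begin{equation}\label{eq:lower}
 \varphi_0(x,w)=\log|w|+\tfrac12\log\bigl(1+|w|^2+|x^2w|^2\bigr)
 \geq\log|w|.
\end{equation}

\subsection{Minimality and nonextension}

\begin{lemma}\label{lem:minimal}
The singularities of $h_0$ are minimal.
\end{lemma}

\begin{proof}
Let $\psi$ denote the weights of a semipositive metric on $L_0$. Apply
Lemma~\ref{lem:disc} to $Y=W\cap X_0$ and the compact neighbourhood
$K=\{|y_0|,|y_1|\leq1\}$ of $\ell$ in $Y$. Suppose that $|x|\leq1$ and
$0<|w|\leq1$. The disc
\[
 \gamma(\zeta)=(\zeta,w,0),\qquad |\zeta|\leq R=|w|^{-1/2},
\]
has $y_0=w$ and $y_1=\zeta^2w$, so it lies in $K$. It passes through
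$(x,w,0)$ because $R\geq1$. The lemma and \eqref{eq:lower} give
\[
 \psi(x,w)\leq M+\log|w|\leq M+\varphi_0(x,w).
\]
When $w=0$, every radius is allowed, so $\psi(x,0)=-\infty$. Thus
$\psi\leq\varphi_0+M$ on $K\cap\{|x_1|\leq|x_0|\}$. Exchanging the indices
$0$ and $1$ in both $x$ and $y$ preserves $X_0$, $L_0$, $h_0$, and $K$, so
a bound of the same form holds on the rest of $K$. Finally,
$\psi-\varphi_0$ is a globally defined upper semicontinuous function on
$X_0\setminus\ell$. It is therefore bounded above on the compact set
$X_0\setminus\operatorname{int}K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only (ii) remains to be proved. Let $h$ be a semipositive metric on
$L|_U$ with weights $\varphi$, where $U\supset\ell$ is open. The compact
sets
\[
 K_\eps=\{|y_0|,|y_1|,|t|\leq\eps\}\subset W,\qquad 0<\eps<1,
\]
decrease to $\ell$ as $\eps\to0$, so we can fix $\eps$ with
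$K_\eps\subset U$. For $0<|w|\leq\eps$, consider the disc
\[
 \gamma(\zeta)=(\zeta,w,-\zeta w),\qquad |\zeta|\leq R=\eps/|w|.
\]
By \eqref{eq:chart}, it has $y_0=w$, $y_1=0$, and $|t|\leq\eps$, so it
lies in $K_\eps$. Lemma~\ref{lem:disc}, with $Y=U\cap W$ and $\zeta=0$,
gives
\[
 \varphi(0,w,0)\leq M-2\log\eps+2\log|w|,
\]
where $M$ is independent of $w$. Together with \eqref{eq:lower}, this
yields
\[
 \varphi(0,w,0)-\varphi_0(0,w)\leq M-2\log\eps+\log|w|
 \longrightarrow-\infty\qquad(w\to0).
\]
Hence \eqref{eq:comparison} fails for every constant $C$.
\end{proof}

\section{The central metrics that extend}\label{sec:further}

In this example the discs detect the only obstruction to extension.

\begin{proposition}\label{prop:sharp}
For a semipositive metric $g$ on $L_0$ with weights $\psi$, the following
are equivalent.
\begin{enumerate}
\item[(a)] The metric $g$ is the restriction of a semipositive metric on
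$L$ over $\cX$.
\item[(b)] On some open set $U\supset\ell$, the bundle $L$ has a
semipositive metric whose weights satisfy $\varphi\geq\psi-C$ on
$U\cap X_0$ for a constant $C$.
\item[(c)] The functions $\psi-\log|\sigma|^2$, defined off $\ell$ in
local frames, are bounded above near each point of $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Assume (b), and fix $\eps$ with
$K_\eps\subset U$. For $|x|\leq1$ and $0<|w|\leq\eps/2$, the disc
\[
 \gamma(\zeta)=\bigl(\zeta,w,(x-\zeta)w\bigr),\qquad
 |\zeta|\leq R=\frac{\eps}{2|w|},
\]
has $R\geq1$, $y_0=w$, $y_1=x\zeta w$, and $|t|\leq2R|w|=\eps$. It lies in
$K_\eps$ and passes through $(x,w,0)$. Lemma~\ref{lem:disc} gives
$\psi(x,w)\leq\log|w|^2+C'$, with $C'$ independent of $x$ and $w$. The
symmetry of \eqref{eq:family} that exchanges the indices $0$ and $1$ and
replaces $t$ by $-t$ treats the region $|x_0|\leq|x_1|$. This proves~(c).

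Assume (c). A psh function on the complement of a hypersurface that is
locally bounded above near it has a unique psh extension. Hence
$\psi-\log|\sigma|^2$ defines a semipositive metric on $\OO(1,0)|_{X_0}$.
Its weights in the frames $x_0$ and $x_1$ are constant on the compact
fibres of $p|_{X_0}$, so it is the pullback of a semipositive metric on
$\OO_{\PP^1}(1)$. Such a metric corresponds to a psh function $G$ on
$\CC^2$ with $G(\lambda v)=G(v)+\log|\lambda|^2$, its weight in the frame
$x_0$ being $G(1,x)$. Thus $\psi=G(\sigma x_0,\sigma x_1)$. By
\eqref{eq:section} and symmetry, $s_0=y_0/x_0$ and $s_1=y_1/x_1$ are
holomorphic sections of $L$ on $\cX$, and they restrict to $\sigma x_0$
and $\sigma x_1$ on $X_0$. The psh weights $G(s_0,s_1)$ define the
extension required in~(a).
\end{proof}

\begin{thebibliography}{DNWZ26}

\bibitem[Ati58]{Atiyah}
M.~F. Atiyah, \emph{On analytic surfaces with double points},
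Proc. Roy. Soc. London Ser.~A \textbf{247} (1958), 237--244.

\bibitem[Bou04]{Boucksom}
S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex
manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem[Cao17]{Cao}
J.~Cao, \emph{Ohsawa--Takegoshi extension theorem for compact K\"ahler
manifolds and applications}, Complex and Symplectic Geometry, Springer
INdAM Ser., vol.~21, Springer, 2017, 19--38.

\bibitem[CT14]{CT}
T.~C. Collins and V.~Tosatti, \emph{An extension theorem for K\"ahler
currents with analytic singularities}, Ann. Fac. Sci. Toulouse Math. (6)
\textbf{23} (2014), 893--905.

\bibitem[CGZ13]{CGZ}
D.~Coman, V.~Guedj, and A.~Zeriahi, \emph{Extension of plurisubharmonic
functions with growth control}, J. Reine Angew. Math. \textbf{676} (2013),
33--49.

\bibitem[DNWZ26]{DNWZ}
F.~Deng, J.~Ning, Z.~Wang, and X.~Zhou, \emph{Invariance of plurigenera
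for K\"ahler families with nef canonical bundles}, preprint (2026),
arXiv:2609.37804.

\bibitem[DGZ16]{DGZ}
S.~Dinew, V.~Guedj, and A.~Zeriahi, \emph{Open problems in pluripotential
theory}, Complex Var. Elliptic Equ. \textbf{61} (2016), 902--930;
arXiv:1511.00705.

\bibitem[His12]{Hisamoto}
T.~Hisamoto, \emph{Remarks on $L^2$-jet extension and extension of
singular Hermitian metric with semipositive curvature}, preprint (2012).

\bibitem[Kod86]{Kodaira}
K.~Kodaira, \emph{Complex Manifolds and Deformation of Complex
Structures}, Grundlehren Math. Wiss., vol.~283, Springer, 1986.

\bibitem[Mat13]{Matsumura}
S.~Matsumura, \emph{An ampleness criterion with the extendability of
singular positive metrics}, Math. Z. \textbf{273} (2013), 47--54.

\bibitem[Qin26]{Qin}
X.~Qin, \emph{Failure of local extension of semipositive metrics in a
smooth projective family}, preprint (2026), arXiv:2609.36410.

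\end{thebibliography}

\end{document}
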